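\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lp}[2]{\Vert \, #1 \, \Vert_{#2}}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\bu}{\underline{u}}
\newcommand{\bL}{\underline{L}}
\newcommand{\bE}{\underline{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\bee}{\underline{\mathfrak{e}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ds}{\Delta_{sph}}

\begin{document}

\title[Decay for Scalar Fields on Kerr Space]
{Uniform Decay of Local Energy with the Optimal Loss of Regularity
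on Schwarzschild and Kerr Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conformal (Morawetz) energy of a solution to the
inhomogeneous wave equation outside any subextremal Kerr black hole
stays bounded at the cost of one logarithm of an angular derivative,
and that no smaller loss is possible. On Schwarzschild space this
improves the loss of one derivative due to Blue and Sterbenz, and of
$\epsilon$ derivatives due to Blue and Soffer. The estimate comes from
a two-sided bound which determines, up to a constant factor, the
supremum of the conformal energy of each individual free wave.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the price, measured in derivatives, of uniform
decay for scalar waves outside a black hole. We fix $|a|<M$, set
$r_+=M+\sqrt{M^2-a^2}$, and work on the manifold
$\RR\times(r_+,\infty)\times\Sp$ with the Kerr metric:
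\begin{equation*}
 g = -\frac{\Delta_r}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2
 +\frac{\rho^2}{\Delta_r}dr^2+\rho^2d\theta^2
 +\frac{\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2 \ .
\end{equation*}
Here $\Delta_r=r^2-2Mr+a^2$ and $\rho^2=r^2+a^2\cos^2\theta$. The case
$a=0$ is Schwarzschild space. We consider solutions of:
\begin{equation*}
 \Box_g\phi \ = \ G \ ,
\end{equation*}
and ask: Exactly how regular must the data and the source be for the
conformal energy to stay bounded, so that the local energy decays
like $t^{-2}$?

On Minkowski space no extra regularity is needed. The classical
estimate of Morawetz \cite{Mo} reads:
\begin{multline*}
 \int_{\RR^3\times\{t\}} (t-r)^2|\nabla_{t,x}\phi|^2
 +(t+r)^2\Big(|(\partial_t+\partial_r)\phi|^2
 +\frac{|\nabla_\omega\phi|^2+|\phi|^2}{r^2}\Big)\,dx\\
 \lesssim \ \int_{\RR^3\times\{0\}} r^2|\nabla_{t,x}\phi|^2\,dx
 +\Big(\int_0^t\lp{(s+r)G(s)}{L^2}\,ds\Big)^2 ,
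\end{multline*}
where $\omega=(\theta,\varphi)$ and $\nabla_\omega$ is the gradient on
the unit sphere. Outside a black hole there are trapped null
geodesics, and some loss is unavoidable \cite{Sb}. Blue and Sterbenz
\cite[Theorem 1.1]{BSt} proved the analogous estimate for $a=0$, with
the operator $\sqrt{1-\Ds}$ applied to both the data and the source.
For free waves, Blue and Soffer \cite{BSo1,BSo2} reduced this to
$(1-\Ds)^\epsilon$. We will show that the true loss is $\log(2-\Ds)$,
and that this is so in the whole range $|a|<M$.

To state the result we need some notation. Let $x=r^*$ be given by
$dx/dr=(r^2+a^2)/\Delta_r$ and $x(3M)=0$, and set:
\begin{equation*}
 w=\frac{\Delta_r}{(r^2+a^2)^2}\ ,\qquad b=\frac{a}{r^2+a^2}\ ,\qquad
 V=w\,\frac{a^2\Delta_r+2Mr(r^2-a^2)}{(r^2+a^2)^2}\ .
\end{equation*}
The weights and the null vector-fields are:
\begin{equation*}
 \bu=t+x\ ,\quad u=t-x\ ,\quad
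 L=\partial_t+b\partial_\varphi+\partial_x\ ,\quad
 \bL=\partial_t+b\partial_\varphi-\partial_x\ .
\end{equation*}
We rescale the field and the source by:
\begin{equation*}
 \psi=(r^2+a^2)^\frac12\phi\ ,\qquad H=w\,(r^2+a^2)^\frac12\rho^2\,G\ ,
\end{equation*}
and form the densities:
\begin{align*}
 \ee \ &= \ |L\psi|^2+|\bL\psi|^2+w|\nabla_\omega\psi|^2+V|\psi|^2\ ,\\
 \bee \ &= \ (1+\bu^2)|L\psi|^2+(1+u^2)|\bL\psi|^2
 +(1+\bu^2+u^2)\big(w|\nabla_\omega\psi|^2+V|\psi|^2\big)\ .
\end{align*}
Their integrals against $dx\,d\omega$ at time $t$ are the energy
$E(\psi(t))$ and the conformal energy $\bE(\psi(t))$. The local energy
$E_X(\psi(t))$ is the integral of $\ee$ over $|x|\leqslant X$. When
$a=0$ we have $\psi=r\phi$ and $H=(1-\frac{2M}{r})rG$, and $\bE$ is
comparable to the quantity estimated in \cite{BSt}. Unless indicated
otherwise, the constants in $\lesssim$ and $\approx$ depend only on $a$
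and $M$. Our main result is:

\begin{thm}[Uniform Local Energy Decay with the Optimal Loss]\label{main_thm}
Let $|a|<M$. Let $\phi$ be a smooth function which is compactly
supported in $x$, locally uniformly in $t$, and set $G=\Box_g\phi$.
Then for all $t\geqslant0$:
\begin{multline}\label{main_est}
 \bE(\psi(t)) \ \lesssim \ \bE(\psi(0))+E\big(\log(2-\Ds)\psi(0)\big)\\
 +\Big(\int_0^t \lp{(1+|\bu|+|u|)H(s)}{L^2(dxd\omega)}
 +\lp{\log(2-\Ds)H(s)}{L^2(dxd\omega)}\ ds\Big)^2 .
\end{multline}
The loss is optimal for each $a$. For every integer $\ell\geqslant0$
there is a nonzero solution with $G=0$, whose data are smooth, supported
in a compact set independent of $\ell$, and spherical harmonics of
degree $\ell$ in $\omega$, such that:
\begin{equation}\label{sharp_est}
 \sup_{t\geqslant0}\ \bE(\psi(t)) \ \gtrsim \ \log^2(2+\ell)\ \bE(\psi(0))\ .
\end{equation}
\end{thm}

Note that in \eqref{main_est} the logarithm is added to the weights,
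rather than multiplied by them.

Theorem \ref{main_thm} describes the worst wave of each angular
frequency. We will derive it from a result which is sharp for every
wave. Free waves on Kerr space separate into modes \cite{Ca}, labeled by
the time frequency $\sigma$, the azimuthal number $m$, and Carter's
constant $K\geqslant0$. Set:
\begin{equation*}
 F(r)=\frac{\big(\sigma(r^2+a^2)-am\big)^2}{\Delta_r}\ ,\qquad
 K_0(\sigma,m)=\inf_{r>r_+}F(r)\ ,\qquad \lambda=(1+K+K_0)^\frac12\ ,
\end{equation*}
and define the \emph{delay}:
\begin{equation}\label{delay}
 \DD \ = \ 1+\log\frac{\lambda^2}{|K-K_0|+\lambda}\ .
\end{equation}
This satisfies $1-\log2\leqslant\DD\leqslant1+\log\lambda$, and it acts
on free waves as a Fourier multiplier (see Section \ref{sep_sect}).
When $a=0$ one has $K=\ell(\ell+1)$ and $K_0=27M^2\sigma^2$.

\begin{thm}[Two-Sided Estimates for Free Waves]\label{two_thm}
Let $|a|<M$, and let $\phi$ solve $\Box_g\phi=0$ with smooth compactly
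supported data. Then:
\begin{equation}\label{two_conf}
 \sup_{t\in\RR}\ \bE(\psi(t)) \ \approx \ \bE(\psi(0))+E(\DD\psi(0))\ .
\end{equation}
Furthermore, for each sufficiently large $X$:
\begin{equation}\label{two_loc}
 E(\psi(0))+\int_\RR E_X(\psi(t))\,dt \ \approx_X \ E(\DD^\frac12\psi(0))\ .
\end{equation}
\end{thm}

\begin{rem}
Here is the picture behind these estimates. A null geodesic with
constants $(\sigma,m,K)$ moves in the set $F(r)\geqslant K$, and it can
be trapped only if $K=K_0$. The trapped orbits are hyperbolic, so a
nearby geodesic stays close to them for a time of order
$\log(K/|K-K_0|)$. For a wave of frequency $\lambda$ the uncertainty
principle blurs $K-K_0$ by an amount $\lambda$, and this gives
\eqref{delay}. A packet which lingers for a time $\DD$ contributes $\DD$
times its energy to the integral in \eqref{two_loc}. It must also be
present at some time with $|t|\gtrsim\DD$, when its conformal energy is
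at least of order $\DD^2$ times its energy. That time may lie in the
past, which is why \eqref{two_conf} involves all $t\in\RR$.

As in \cite{BSt}, our energies degenerate at the horizon. We claim no
uniformity as $|a|\to M$, and we do not revisit the non-linear
application given there.
\end{rem}

\begin{rem}
The closest earlier results are \cite{BSt} and \cite{BSo1}. The latter
already places its loss on the unweighted energy. A conformal estimate on
Schwarzschild space was also found independently by Dafermos and
Rodnianski \cite{DR1}. For $0<|a|\ll M$ the conformal multiplier was used
in \cite{DR3}, with a small loss in the power of $t$. In the full range
$|a|<M$, Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS1} proved
$t^{-2}$ decay of the energy by the method of \cite{DR2}, with a loss of
whole derivatives.

Logarithms are familiar in time translation invariant estimates near
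hyperbolic trapping. See \cite{CP} for the one dimensional barrier,
\cite{BH,WZ} for upper bounds on the resolvent, \cite{BBR} for lower
bounds, and \cite{Dy} for waves on Kerr space over logarithmic times.
Local energy estimates with logarithmic weights were proved in
\cite{MMTT} for $a=0$ and in \cite{To} for $|a|\ll M$. The size of the
loss in \eqref{two_loc} is the one suggested by these resolvent bounds.
To our knowledge its two-sided form is new, and so are
\eqref{main_est}, \eqref{sharp_est} and \eqref{two_conf}, even for $a=0$.

We use two deep theorems without proof: the scattering isomorphism of
\cite{DRS2}, and Price's law \cite{Hi}. The second is needed only to
justify limits, and none of its constants enter our estimates. We also
borrow several ideas. Radiation fields are used as a translation
representation, following Lax and Phillips \cite{LP}. Our one dimensional
analysis uses the separated currents and the shape of the potential as in
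\cite{DRS1}, and a WKB argument in the spirit of \cite{MMTT}. The
multiplier of Section \ref{two_sect} is a cross between the Morawetz
field and the field $rL$ of \cite{DR2}. Finally, the plan of bounding
$\int tE_X\,dt$ by a small part of the conformal energy plus a loss
comes from \cite{BSt}.
\end{rem}

\section{Preliminary Setup}

In this section we record what we need about radiation fields, and we
reduce \eqref{two_loc} to an estimate for an ordinary differential
equation. Functions may be complex valued. We write
$\jb{s}=(1+s^2)^\frac12$ and $s_\pm=\max(\pm s,0)$, and we set:
\begin{equation*}
 t_*=t-|x|\ ,\qquad T=\partial_t+b\partial_\varphi\ ,\qquad
 \Omega_H=\frac{a}{r_+^2+a^2}\ .
\end{equation*}
In terms of $\psi$ the wave equation is:
\begin{equation}\label{wave}
 -T^2\psi+\partial_x^2\psi-w\KK\psi-V\psi=H\ ,\qquad
 \KK=-\Ds-2a\partial_t\partial_\varphi-a^2\sin^2\theta\,\partial_t^2\ .
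\end{equation}
The operator on the left commutes with $\partial_t$, $\partial_\varphi$
and Carter's operator $\KK$. It is also invariant under the reflection
$(t,\varphi)\mapsto(-t,-\varphi)$, which exchanges $L$ and $-\bL$. Each
statement about the future therefore has a counterpart for the past.

The functions $w$ and $V\approx w/r$ are positive. They decay
exponentially as $x\to-\infty$, and $w\approx x^{-2}$ as $x\to\infty$.
Also $a^2w\leqslant\frac12$ and $0\leqslant a\Omega_H\leqslant\frac12$.
The speed of propagation in $x$ is at most $(1-a^2w)^{-\frac12}$, and $w$
is integrable. So there is a constant $C_0$ such that a free wave on
$|x|\leqslant Y-|t-t'|-C_0$ is determined by its data on $|x|\leqslant Y$
at time $t'$. We will also use Hardy's inequality, which holds uniformly
for $1\leqslant Y\leqslant\infty$:
\begin{equation}\label{hardy}
 \int_{-Y}^Y\jb{x}^{-2}|\psi|^2\,dx \ \lesssim \
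 \int_{-Y}^Y|\partial_x\psi|^2+V|\psi|^2\,dx\ .
\end{equation}

\subsection{Radiation fields}
A \emph{test solution} is a solution of \eqref{wave} with $H=0$ and data
in $C_0^\infty(\RR\times\Sp)$. We identify solutions with their data
$(\psi,\partial_t\psi)|_{t=0}$, and let $\HH$ be the completion of the
test solutions in the norm $E(\psi(0))^\frac12$. The future and past
radiation fields are the following functions of $(s,\theta,\varphi)$:
\begin{align*}
 R^+\psi&=\Big(\lim_{x\to\infty}(\bL\psi)(s+x,x,\theta,\varphi)\ ,\
 \lim_{x\to-\infty}(L\psi)(s-x,x,\theta,\varphi-\Omega_Hx)\Big)\ ,\\
 R^-\psi&=\Big(\lim_{x\to\infty}(L\psi)(s-x,x,\theta,\varphi)\ ,\
 \lim_{x\to-\infty}(\bL\psi)(s+x,x,\theta,\varphi+\Omega_Hx)\Big)\ .
\end{align*}
These are the two results we quote. Both hold for all $|a|<M$.

\begin{thm}[Scattering, {\cite[Theorems 3 and 4]{DRS2}}]\label{scat_thm}
The limits above exist for test solutions, and each of $R^\pm$ extends to
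a bounded linear bijection $\HH\to L^2(\RR\times\Sp;\mathbb{C}^2)$ with
bounded inverse.
\end{thm}

In the notation of \cite{DRS2}, $\HH$ is the degenerate energy space
$\mathcal{E}^V_{\mathring\Sigma}$. The norms are equivalent because
$\int(r^2+a^2)|\partial_x\phi|^2dx=\int|\partial_x\psi|^2+V|\psi|^2\,dx$.
Up to constant factors and a fixed rotation, the components of $R^+\psi$
are the derivatives of the radiation fields of \cite{DRS2} along the
generators of null infinity and of the horizon. Their $L^2$ norms are the
flux norms used there.

\begin{thm}[Price's law, \cite{Hi}; see also \cite{Ta,AAG}]\label{price_thm}
Each test solution satisfies $|\psi|\leqslant C_\psi\jb{t_*}^{-2}$ for
$t\geqslant0$.
\end{thm}

This is a weak form of \cite[Theorem 1.2]{Hi}, in the version for a
compactly supported forcing term proved in that paper.

Translating $\psi$ in $t$ translates $R^\pm\psi$ in $s$. Therefore:
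\begin{equation}\label{bdd}
 E(\psi(t)) \ \approx \ \nm{R^+\psi}^2 \ \approx \ \nm{R^-\psi}^2\ ,
 \qquad t\in\RR\ ,
\end{equation}
and the flow extends to $\HH$. From now on we give $\HH$ the equivalent
norm $\nm{\psi}=\nm{R^+\psi}_{L^2}$.

Next, apply Theorem \ref{price_thm} to the test solutions obtained from
$\psi$ by $\partial_t$, $\partial_\varphi$ and $\KK$. This shows that
$T\psi$, $\KK\psi$ and $\Ds\psi$, and hence also $\nabla_\omega\psi$, are
$O(\jb{t_*}^{-2})$. By \eqref{wave}, both $L\bL\psi$ and $\bL L\psi$ are
$O(\jb{x}^{-2}\jb{t_*}^{-2})$. We integrate back to $t=0$, along $\bL$ if
$x\geqslant0$ and along $L$ if $x\leqslant0$, using:
\begin{equation*}
 \int_0^\infty\jb{|x|+s}^{-2}\jb{t_*-2s}^{-2}\,ds \ \lesssim \
 \jb{x}^{-1}\jb{t_*}^{-2}+\jb{|x|+|t_*|}^{-2}\ .
\end{equation*}
The result is that for test solutions and $t\geqslant0$:
\begin{equation}\label{soft}
 1_{x\geqslant0}|L\psi|+1_{x\leqslant0}|\bL\psi|+w^\frac12|\nabla_\omega\psi|
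 +V^\frac12|\psi|\leqslant C_\psi\jb{x}^{-\frac14}\jb{t_*}^{-\frac74},
 \quad \ee\leqslant C_\psi\jb{t_*}^{-\frac72}.
\end{equation}
In particular $\jb{s}R^+\psi\in L^2$. Changing variables to $s=t_*$ on
each half line and using Fatou's lemma, we also have:
\begin{equation}\label{fatou}
 \nm{\jb{s}R^\pm\psi}^2 \ \leqslant \ \liminf_{t\to\pm\infty}\ \bE(\psi(t))\ .
\end{equation}

The next lemma will replace conservation of a positive energy, which is
not available when $a\neq0$.

\begin{lem}[Causality]\label{causal_lem}
For $\psi\in\HH$ and $\tau\in\RR$ one has:
\begin{equation}\label{limit}
 \lim_{t\to\infty}\int_{t_*\geqslant\tau}\ee(t)\,dxd\omega
 \ = \ \nm{1_{s\geqslant\tau}R^+\psi}^2\ ,
\end{equation}
and the same holds with both inequalities reversed. Moreover, for all $t$:
\begin{equation}\label{causal}
 \int_{t_*\geqslant\tau+C_0}\ee(t)\,dxd\omega
 \ \lesssim \ \nm{1_{s\geqslant\tau}R^+\psi}^2\ .
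\end{equation}
In particular, two solutions whose future radiation fields agree for
$s\geqslant\tau$ are equal for $t_*\geqslant\tau+C_0$.
\end{lem}

\begin{proof}
For test solutions the limits follow from \eqref{soft} by dominated
convergence. They extend to $\HH$ by \eqref{bdd}.

For \eqref{causal}, take $t'>t$ large and set $Y=t'-\tau$. We change the
data at time $t'$ outside $|x|\leqslant Y$ as follows. Extend $T\psi$ by
zero. Extend $\psi$ by even reflection across $x=\pm Y$, cut off at scale
$Y$ so as to vanish for $|x|\geqslant\frac32Y$. Since $w$ and $V$ decrease
in $|x|$ for large $|x|$, inequality \eqref{hardy} shows that the new data
have energy $\lesssim E_Y(\psi(t'))$. At time $t$ the new solution agrees
with $\psi$ where $t_*\geqslant\tau+C_0$. By \eqref{bdd}, the left side of
\eqref{causal} is therefore $\lesssim E_{t'-\tau}(\psi(t'))$. Now let
$t'\to\infty$ and use \eqref{limit}.
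\end{proof}

\subsection{Reduction to one dimension}\label{sep_sect}
Let $\hat\psi=(2\pi)^{-\frac12}\int e^{i\sigma t}\psi\,dt$, and use the
same transform in $s$. On the eigenspace $\partial_\varphi=im$, the
operator $\KK$ becomes:
\begin{equation*}
 \KK(\sigma)=-\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta
 +\Big(\frac{m}{\sin\theta}-a\sigma\sin\theta\Big)^2 .
\end{equation*}
Let $S_{mk}(\sigma)$ be an orthonormal basis of $L^2(\Sp)$ consisting of
its eigenfunctions, chosen continuously in $\sigma$. Bounding the
potential from below, we see that each eigenvalue $K$ satisfies:
\begin{equation}\label{adm}
 K\geqslant(|m|-|a\sigma|)_+^2\ ,\qquad
 \Lambda:=K+2am\sigma\geqslant\max(m^2,2|am\sigma|)\ .
\end{equation}
For a test solution, the coefficients $y(x)=\jb{\hat\psi,S_{mk}}$ solve:
\begin{equation}\label{ode}
 y''+Py=0\ ,\qquad P=(\sigma-bm)^2-wK-V=w(F-K)-V\ .
\end{equation}
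Set $\sigma_H=\sigma-\Omega_Hm$. Then $P$ tends to $\sigma^2$ at $+\infty$
and to $\sigma_H^2$ at $-\infty$, with integrable errors. In the next
section we will prove:

\begin{thm}[1-D Two-Sided Estimate]\label{ode_thm}
Let $(\sigma,m,K)$ be real numbers satisfying \eqref{adm} and
$\sigma\sigma_H\neq0$. For a solution $y$ of \eqref{ode} set:
\begin{equation*}
 A_\pm^2=\lim_{x\to\pm\infty}\big(|y'|^2+P|y|^2\big)\ ,\qquad
 A^2=A_+^2+A_-^2\ .
\end{equation*}
Then for each sufficiently large $X$, uniformly in $(\sigma,m,K)$:
\begin{equation}\label{ode_est}
 A^2+\int_{-X}^X|y'|^2+\lambda^2|y|^2\,dx \ \approx_X \ \DD\,A^2\ .
\end{equation}
\end{thm}

Let us see how this gives \eqref{two_loc}. By \eqref{soft} and its
reflection, the limits defining $R^\pm\psi$ hold in $L^1(ds\,d\omega)$, so
they commute with the Fourier transform. Writing $\varpi=\sigma-bm$, the
$S_{mk}$ coefficients of $\widehat{R^\pm\psi}$ are thus:
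\begin{align*}
 M^+y&=\Big(-\lim_{x\to\infty}e^{-i\sigma x}(y'+i\varpi y)\ ,\
 \lim_{x\to-\infty}e^{i\sigma_Hx}(y'-i\varpi y)\Big)\ ,\\
 M^-y&=\Big(\lim_{x\to\infty}e^{i\sigma x}(y'-i\varpi y)\ ,\
 -\lim_{x\to-\infty}e^{-i\sigma_Hx}(y'+i\varpi y)\Big)\ .
\end{align*}
For $\sigma\sigma_H\neq0$ these are linear maps from the solution space of
\eqref{ode} to $\mathbb{C}^2$, and $|M^+y|^2+|M^-y|^2=2A^2$. The
radiation fields of test solutions are dense in $L^2$, so $M^\pm$ are
onto, and hence invertible, for almost every $\sigma$.

For a general $\psi\in\HH$ we define $y$ by requiring that $M^+y$ be the
coefficient of $\widehat{R^+\psi}$. Approximating by test solutions and
passing to an almost everywhere convergent subsequence, we find that
$M^-y$ is the coefficient of $\widehat{R^-\psi}$. Given a Borel function
$h(\sigma,m,K)$, we let $h\psi$ be the solution whose $y$ is multiplied by
$h$. Equivalently, the coefficients of \emph{both} radiation fields are
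multiplied by $h$. For real $h$ this is a self-adjoint operator on $\HH$,
and for bounded $h$ its norm is at most $\sup|h|$. On test solutions,
$\partial_t$ and $\KK$ are the multipliers $-i\sigma$ and $K$. By
\eqref{bdd}:
\begin{equation}\label{mult_norm}
 \nm{h\psi}^2 \ \approx \ \int\sum_{m,k}|h|^2A^2\,d\sigma\ .
\end{equation}

Since $\DD\lesssim\lambda^2$, estimate \eqref{ode_est} gives
$\int\sum\int_{-X}^X|y|^2\,dx\,d\sigma\lesssim_X\nm{\psi}^2$. By density,
the $y$ are therefore the Fourier coefficients of $\psi$ on
$|x|\leqslant X$ for every $\psi\in\HH$. Lemma \ref{freq_lem} below shows
that $\lambda^2\approx1+\sigma^2+K$, so Plancherel's theorem yields:
\begin{equation*}
 \int_\RR E_X(\psi(t))\,dt \ \approx_X \
 \int\sum_{m,k}\int_{-X}^X|y'|^2+\lambda^2|y|^2\,dx\,d\sigma\ .
\end{equation*}
With \eqref{ode_est} and \eqref{mult_norm} this proves \eqref{two_loc}.
It does so for all $\psi\in\HH$, the two sides being finite or infinite
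together.

\subsection{The trapped frequencies}
Let $\mathcal{F}$ be the closed set of real triples satisfying
\eqref{adm}. It is invariant under
$(\sigma,m,K)\mapsto(c\sigma,cm,c^2K)$, and the word \emph{conic} will
refer to this scaling. Define:
\begin{equation*}
 \Gamma=\{(\sigma,m,K)\in\mathcal{F}\setminus0:\ K=K_0\}\ ,\qquad
 \mathcal{N}=\{(\sigma,m):\ \sigma\neq0,\ am/\sigma<r_+^2+a^2\}\ .
\end{equation*}
The following facts are essentially classical; compare \cite{DRS1}.

\begin{lem}\label{freq_lem}
\begin{enumerate}
\item Unless $\sigma=am=0$, the function $F$ has at most one critical
point, and this is a non-degenerate global minimum.
\item $K_0$ is continuous on $\RR^2$, smooth and positive on
$\mathcal{N}$, and zero elsewhere.
\item On $\mathcal{F}$ one has
$\lambda^2\approx1+\sigma^2+m^2+K\approx1+\sigma^2+K\approx1+\sigma_H^2+K$.
\item On $\Gamma$ one has $(\sigma,m)\in\mathcal{N}$,
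$\sigma^2\approx\sigma_H^2\approx K\approx\Lambda$, and
$\Lambda>4a^2\sigma^2$. On the part of $\mathcal{F}$ outside any fixed
conic neighborhood of $\Gamma$, one has $|K-K_0|\gtrsim\sigma^2+m^2+K$ and
$\DD\approx1$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\Pi=\sigma(r^2+a^2)-am$ and $h=\frac{2r\Delta_r}{r-M}-(r^2+a^2)$.
Then:
\begin{equation*}
 F_r=\frac{2\Pi\,(r-M)}{\Delta_r^2}(\sigma h+am)\ ,\qquad
 h_r=2(r-M)+\frac{2M(M^2-a^2)}{(r-M)^2}>0\ .
\end{equation*}
If $\sigma=0\neq am$ there are no critical points. If $\sigma\neq0$, then
at a critical point $F_{rr}$ equals $2\Pi_r^2/\Delta_r$ when $\Pi=0$, and
$4\sigma^2rh_r/\Delta_r$ otherwise. Both are positive, which gives (1).

On $\mathcal{N}$, $F$ is positive and tends to infinity at both ends, so
$K_0$ is positive and smooth by (1). Off $\mathcal{N}$, $F$ has a zero or
tends to zero at one end. As an infimum of continuous functions,
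$K_0\geqslant0$ is upper semicontinuous, and so it is continuous at its
zeros. This proves (2).

If $K=0$ at a nonzero point of $\mathcal{F}$, then
$|m|\leqslant|a\sigma|$, so $(\sigma,m)\in\mathcal{N}$ and $K_0>0$. By
homogeneity, $K+K_0\approx\sigma^2+m^2+K$. The rest of (3) follows from
$|m|\leqslant K^\frac12+|a\sigma|\leqslant K^\frac12+|a\sigma_H|+\frac12|m|$.

It follows that $K_0>0$ on $\Gamma$, so $(\sigma,m)\in\mathcal{N}$ and
$\sigma\sigma_H>0$ there. At the minimum point of $F$, the relation
$\partial_r(\Pi^2-K\Delta_r)=0$ reads
$\Lambda=2\sigma^2(r^2+a^2)+MK/r$, which exceeds $4a^2\sigma^2$. The
remaining claims in (4) follow by compactness and homogeneity.
\end{proof}

\section{Proof of the 1-D Estimate}

We now prove Theorem \ref{ode_thm}. We may take $y$ to be real, and in
this section constants may depend on $X$. There are three steps:
\begin{enumerate}
\item A uniform bound for $y'$.
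\item The estimate away from the trapped frequencies.
\item The estimate near the trapped frequencies.
\end{enumerate}

\subsection*{Step 1: A uniform bound for $y'$}
We claim that:
\begin{equation}\label{der_bound}
 \sup_{|x|\leqslant X}|y'| \ \lesssim \ A\ .
\end{equation}
Set $Q=y'^2+Py^2$, so that $Q'=P'y^2$. Suppose that there are points
$x_-\leqslant x_+$ such that $P\leqslant0$ on $(x_-,x_+)$, $P>0$ outside
$[x_-,x_+]$, and:
\begin{equation}\label{mono}
 \int_{-\infty}^{x_-}\frac{(P')_+}{P}\,dx
 +\int_{x_+}^\infty\frac{(P')_-}{P}\,dx \ \leqslant \ C\ .
\end{equation}
Where $P>0$ we have $y^2\leqslant Q/P$, so Gronwall's inequality gives
$y'^2\leqslant Q\leqslant e^CA^2$ off $(x_-,x_+)$. On $(x_-,x_+)$ we have
$(yy')'\geqslant0$ and $(y'^2)'=2|P|yy'$, so $y'^2$ is largest at an
endpoint. Thus \eqref{mono} implies \eqref{der_bound}.

We first check that the two ends are harmless in \eqref{mono}. For large
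$r$ write:
\begin{equation*}
 P=\sigma^2-w\Lambda-V-\frac{4Mr\,am\sigma}{(r^2+a^2)^2}+b^2m^2\ .
\end{equation*}
Here $-w'\approx r^{-3}$ and $V'<0$, while by \eqref{adm} the last two
terms have derivative $O(\Lambda r^{-4})$. So $P'>0$ on $[X,\infty)$ if
$X$ is large. At $r=r_+$ both $w_r$ and $V_r$ are positive, so near this
point:
\begin{equation*}
 P_r \ \leqslant \ -c(1+K)+C\lambda\big(|\sigma_H|+\lambda(r-r_+)\big)\ .
\end{equation*}
By Lemma \ref{freq_lem}(3) there is an $\epsilon>0$ such that, for large
$X$, we have $P'<0$ on $(-\infty,-X]$ whenever
$|\sigma_H|\leqslant\epsilon\lambda$. If instead
$|\sigma_H|\geqslant\epsilon\lambda$, then $|P'|\lesssim\lambda^2w$ shows
that $P\approx\lambda^2$ and $\int|P'|/P\lesssim1$ on $(-\infty,-X]$,
again for large $X$.

Now suppose that the best constant in \eqref{der_bound} tends to infinity
along a sequence of frequencies. We may enlarge $X$ and pass to
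subsequences.

Assume first that the frequencies converge. If the limit of $\sigma$ is
nonzero, then:
\begin{equation*}
 |(y'^2+\sigma^2y^2)'| \ \leqslant \
 |\sigma|^{-1}|P-\sigma^2|\,(y'^2+\sigma^2y^2)\ ,
\end{equation*}
and integrating from $+\infty$ gives \eqref{der_bound}. If the limit of
$\sigma_H$ is nonzero we argue in the same way from $-\infty$. If both
limits vanish, then $\sigma-bm\to0$ uniformly. Eventually $P<0$ on
$[-X,X]$ and $|\sigma_H|\leqslant\epsilon\lambda$, so \eqref{mono} holds
with $C=0$.

Assume next that $\lambda\to\infty$, and that
$(\sigma/\lambda,m/\lambda,K/\lambda^2)$ converges to a nonzero point of
$\mathcal{F}$. Then $P/\lambda^2$ converges in $C^\infty_{loc}$ to
$\bar p=w(\bar F-\bar K)$, where the bars refer to the limit point. If
$\bar F\equiv0$, then \eqref{adm} forces $\bar K>0$, so $\bar p<0$.
Otherwise Lemma \ref{freq_lem}(1) applies. In all cases, either
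$\{\bar p\leqslant0\}$ is an interval (possibly empty or unbounded) and
$\bar p$ has at most two zeros, all simple, or $\bar p$ is positive except
for one zero, at which $\bar p''>0$. Enlarge $X$ so that the zeros lie in
$(-X,X)$. Far along the sequence, $P$ is strictly monotone in a fixed
neighborhood of each simple zero, and strictly convex in a fixed
neighborhood of a double zero. On the rest of $[-X,X]$ it has the sign of
$\bar p$, and $|P'|\lesssim\lambda^2\approx|P|$. In view of the behavior
at the ends, \eqref{mono} holds with a uniform constant. Here
$[x_-,x_+]=\{P\leqslant0\}$ if this set is not empty, and otherwise
$x_-=x_+$ is a minimum point of $P$ on $[-X,X]$.

Each case gives a contradiction, so \eqref{der_bound} is proved.

\subsection*{Step 2: Away from the trapped frequencies}
We convert \eqref{der_bound} into a bound for $y$ with the following
local estimate.

\begin{lem}\label{local_lem}
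Let $I\Subset I'$ be bounded intervals and let $\mu\geqslant1$. Suppose
that $y''+\mu^2py=0$ on $I'$, where $p$ and $y$ are real,
$\nm{p}_{C^3(I')}\leqslant C$ and $\nm{p}_{L^2(I)}\geqslant C^{-1}$. Then,
with a constant depending only on $C,I,I'$:
\begin{equation}\label{local_est}
 \int_I\big(1+\mu^2p^2+\mu^2p'^2\big)y^2\,dx \ \lesssim \ \sup_{I'}|y'|^2\ .
\end{equation}
\end{lem}

\begin{proof}
Let $B=\sup_{I'}|y'|$, and let $0\leqslant\chi\in C_0^\infty(I')$ equal
$1$ on $I$. We have $\mu^2\int\chi p^2y=\int(\chi p)'y'=O(B)$. Since the
oscillation of $y$ is $O(B)$, this gives $\sup_{I'}|y|\lesssim B$. For
compactly supported $f$, the equation and the identity for $Q'$ give:
\begin{align*}
 \mu^2\int fp\,y^2&=\int fy'^2+f'yy'\ ,\\
 \mu^2\int fp'y^2&=-\int f'(y'^2+\mu^2py^2)=-\int2f'y'^2+f''yy'\ .
\end{align*}
Take $f=\chi p$ in the first line and $f=\chi p'$ in the second.
\end{proof}

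We apply this with $\mu=\lambda$, $p=P/\lambda^2$ and $I=[-X,X]$. These
functions $p$, and their limits, belong to the compact family:
\begin{equation*}
 (\bar\sigma-b\bar m)^2-w\bar K-\bar\epsilon V\ ,\qquad
 (\bar\sigma,\bar m,\bar K)\in\mathcal{F}\ ,\quad\bar\epsilon\geqslant0\ ,
 \quad\bar\epsilon+\bar\sigma^2+\bar m^2+\bar K\approx1\ .
\end{equation*}
If such a function vanished on $I$, it would vanish everywhere by
analyticity. Letting $x\to\pm\infty$ would give $\bar\sigma=a\bar m=0$.
Then $\bar K=\bar\epsilon=0$, and $\bar m=0$ by \eqref{adm}, which is
impossible. So the hypotheses of the lemma hold uniformly.

For bounded $\lambda$, estimates \eqref{der_bound} and \eqref{local_est}
now give $\int_Iy'^2+\lambda^2y^2\lesssim A^2$. The same is true for large
$\lambda$ outside any conic neighborhood of $\Gamma$. Indeed, by Lemma
\ref{freq_lem}(1) a limit $w(\bar F-\bar K)$ can have a double zero only
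if $\bar K=\bar K_0$, so $p^2+p'^2\gtrsim1$ on $I$. In both situations
$\DD\approx1$, and \eqref{ode_est} follows.

\subsection*{Step 3: Near the trapped frequencies}
It remains to consider large $\lambda$ in a small conic neighborhood of
$\Gamma$. Here $|\sigma|\approx|\sigma_H|\approx\lambda$, and the minimum
point $x_0$ of $F$ stays in a compact set. We take $X$ so large that
$|x_0|\leqslant X-1$. Define:
\begin{equation*}
 \delta^2=\frac{|K-K_0|+\lambda}{\lambda^2}\ ,\qquad
 \mu=\lambda\delta^2\geqslant1\ .
\end{equation*}
Then $\DD=1+2\log(1/\delta)$, and $\delta$ is as small as we like. We
have:
\begin{equation}\label{p_form}
 p=\frac{P}{\lambda^2}=p_0+\frac{K_0-K}{\lambda^2}\,w-\frac{V}{\lambda^2}\ ,
 \qquad p_0=\frac{w(F-K_0)}{\lambda^2}\approx\min\{1,(x-x_0)^2\}\ ,
\end{equation}
uniformly on $\RR$. The difference $p-p_0$ is $O(\delta^2)$, along with
its derivatives.

Consider first the half lines $\pm(x-x_0)\geqslant C_1\delta$, where $C_1$
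is a large fixed constant. There $p\approx p_0$ and
$|p'|\lesssim|x-x_0|$, and also $|p'|+|p''|\lesssim\jb{x}^{-3}$. The
adiabatic invariant $J=P^{-\frac12}y'^2+P^\frac12y^2$ satisfies:
\begin{equation*}
 (J+\eta\,yy')'=\eta'\,yy'\ ,\qquad \eta=\tfrac12P^{-\frac32}P'\ ,
 \qquad|yy'|\leqslant\tfrac12J\ .
\end{equation*}
Since $|\eta'|\lesssim\lambda^{-1}|x-x_0|^{-3}$ and $\eta(\pm\infty)=0$,
we have $|\eta|\leqslant\int|\eta'|\lesssim C_1^{-2}$ on each half line.
By Gronwall's inequality, $J$ is comparable to its limit at $\pm\infty$:
\begin{equation}\label{J_bound}
 J \ \approx \ \lambda^{-1}A_\pm^2\ ,\qquad\pm(x-x_0)\geqslant C_1\delta\ .
\end{equation}
Let $I_\pm$ be the parts of these half lines in $[-X,X]$. We integrate the
identity $2y^2=P^{-\frac12}J-P^{-1}(yy')'$ over $I_\pm$. The supremum and
the total variation of $P^{-1}$ on $I_\pm$ are
$\lesssim(\lambda\delta)^{-2}\leqslant\lambda^{-1}$. An integration by
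parts and \eqref{J_bound} therefore give:
\begin{equation}\label{outer}
 2\lambda^2\int_{I_\pm}y^2=\lambda\int_{I_\pm}p^{-\frac12}J+O(A_\pm^2)\ ,
 \qquad \lambda\int_{I_\pm}p^{-\frac12}J\approx A_\pm^2\log\frac1\delta\ .
\end{equation}

On the interval $|x-x_0|\leqslant2C_1\delta$ the function $P$ is strictly
convex, and it is positive at the endpoints. The argument following
\eqref{mono}, with $C=0$, bounds $y'^2$ on this interval by the endpoint
values of $Q=P^\frac12J$. These are $O(\delta A^2)$. In the variable
$z=(x-x_0)/\delta$ we thus have, for $|z|\leqslant2C_1$:
\begin{equation*}
 y_{zz}+\mu^2\tilde p\,y=0\ ,\qquad y_z^2\lesssim\delta^3A^2\ ,\qquad
 \tilde p=\delta^{-2}p=c_1z^2+c_0+O_{C^3}(\delta)\ .
\end{equation*}
By \eqref{p_form}, $c_1\approx1$ and $|c_0|=w(x_0)(1-\mu^{-1})$. Treating
$\mu\leqslant2$ and $\mu\geqslant2$ separately, we see that
$1+\mu^2\tilde p^2+\mu^2\tilde p_z^2\gtrsim\mu^2$. Lemma \ref{local_lem}
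now yields:
\begin{equation*}
 \lambda^2\int_{|x-x_0|\leqslant C_1\delta}y^2\,dx
 \ = \ \delta^{-3}\mu^2\int_{|z|\leqslant C_1}y^2\,dz \ \lesssim \ A^2\ .
\end{equation*}
Together with \eqref{der_bound} and \eqref{outer}, this gives both
inequalities in \eqref{ode_est}. Theorem \ref{ode_thm} and estimate
\eqref{two_loc} are proved.

\section{Proof of the Two-Sided Conformal Estimate}\label{two_sect}

In this section we prove \eqref{two_conf}. Let $\psi$ be a test solution,
and set:
\begin{equation*}
 E_0=E(\psi(0))\ ,\qquad N=\nm{(1+s_+)R^+\psi}^2\ ,\qquad
 I_X=\int_0^\infty(1+t)E_X(\psi(t))\,dt\ .
\end{equation*}
These are finite by \eqref{soft}. Integrating \eqref{causal} in $\tau$, or
in $t$ with $\tau=\frac t2-C_0$ and $\tau=t-X-C_0$, we obtain:
\begin{equation}\label{by_N}
 \sup_{t}\int\big(1+(t_*)_+^2\big)\ee\,dxd\omega
 +\int_0^\infty\!\!\int_{|x|\leqslant\frac t2}t\,\ee\,dxd\omega dt
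 \lesssim N\ ,\qquad I_X\lesssim_XN\ .
\end{equation}
Once again there are three steps:
\begin{enumerate}
\item A multiplier estimate at the two ends, which bounds $\bE$ by $N$ and
the data.
\item A bound for $N$ by $I_X$ and the data.
\item A localization of \eqref{two_loc} in time, which closes the estimate.
\end{enumerate}
In the first two steps we may assume that $\psi$ is real.

\subsection*{Step 1: A multiplier at the two ends}
Cutting off the Morawetz field
$(t^2+x^2)\partial_t+2tx\partial_x=2tx(\partial_t+\partial_x)+u^2\partial_t$
to an end would produce local errors of size $t^2$. We therefore drop the
part $u_+^2\partial_t$, whose energy is already controlled by
\eqref{by_N}.

We treat both ends at once. At the end $x\to\infty$ set $\Omega=0$. At the
end $x\to-\infty$ set $\Omega=\Omega_H$, and replace the coordinates
$(x,\varphi)$ by $(-x,\varphi-\Omega_Ht)$. In either case $x$ is now large
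and positive, and $u=t-x=t_*$. Equation \eqref{wave} with $H=0$ comes from
the Lagrangian $\psi_t^2-\psi_x^2-\UU-\YY$, where:
\begin{align*}
 \UU&=w\Big(\psi_\theta^2
 +\frac{(1-a\Omega\sin^2\theta)^2}{\sin^2\theta}\psi_\varphi^2\Big)
 -(b-\Omega)^2\psi_\varphi^2+V\psi^2\ ,
 &\YY&=\alpha\psi_t^2-2\beta\psi_t\psi_\varphi\ ,\\
 \beta&=b-\Omega-aw(1-a\Omega\sin^2\theta)\ ,
 &\alpha&=a^2w\sin^2\theta\ .
\end{align*}
Let $\UU'$ and $\YY'$ be the forms obtained by differentiating the
coefficients in $x$. There is an $X_0\geqslant1$ such that for
$x\geqslant X_0$:
\begin{gather}
 \UU\approx w|\nabla_\omega\psi|^2+V\psi^2\ ,\qquad
 2\UU+x\UU'\leqslant0\ ,\label{U_bounds}\\
 0\leqslant\alpha\lesssim x^{-2}\ ,\qquad
 |2\alpha+x\alpha'|\lesssim x^{-\frac52}\ ,\qquad
 |\beta|+x|\beta'|\lesssim x^{-2}w^\frac12\ .\label{coef_bounds}
\end{gather}
At infinity these follow from $b=O(r^{-2})$,
$\beta=2Mar(r^2+a^2)^{-2}$, and:
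\begin{equation*}
 2w+xw'=-\frac{4M\log r+O(1)}{r^3}\ ,\qquad
 2V+xV'=-\frac{2M+o(1)}{r^3}\ .
\end{equation*}
At the horizon they follow because $w\approx V\approx-w'\approx-V'$ decay
exponentially, while $b-\Omega_H$ and its derivative are $O(w)$.

Now define:
\begin{gather*}
 e=(1-\alpha)\psi_t^2+\psi_x^2+\UU\ ,\qquad q=(\psi_t+\psi_x)^2+\UU\ ,\qquad
 \ZZ=2(\beta\psi_\varphi-\alpha\psi_t)(\psi_t+\psi_x)\ ,\\
 n=q+\YY+\ZZ\ ,\qquad k=(\psi_t+\psi_x)^2-\UU-\YY\ .
\end{gather*}
For $t\geqslant0$ and $x\geqslant X_0$ one has:
\begin{equation}\label{densities}
 e\approx\ee\ ,\qquad
 \bee\approx(1+u^2)\ee+tx\,q\approx(1+u^2)\ee+(t+x)^2q\ .
\end{equation}
The multipliers $\partial_t$ and $\partial_t+\partial_x$ give the following
identities, modulo divergences on the sphere:
\begin{equation}\label{noether}
 \partial_te=2\partial_x(\psi_t\psi_x)\ ,\qquad
 \partial_tn=\partial_xk+\UU'+\YY'\ .
\end{equation}
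Multiply the first by $u_-^2$ and the second by $2tx$. Since
$e+2\psi_t\psi_x=q-\alpha\psi_t^2$, their sum is:
\begin{equation}\label{K_iden}
 \partial_t\big(2tx\,n+u_-^2e\big)-\partial_x\big(2tx\,k+2u_-^2\psi_t\psi_x\big)
 =-2u_+q+2t(2\UU+x\UU')+\mathrm{Err}\ ,
\end{equation}
where:
\begin{equation*}
 \mathrm{Err}=-2u\YY+2t(2\YY+x\YY')+2x\ZZ+2u_-\alpha\psi_t^2\ .
\end{equation*}
By \eqref{coef_bounds} and \eqref{densities}:
\begin{equation*}
 |\mathrm{Err}|\lesssim\Big(\frac{|u|}{x^2}+\frac{t}{x^{5/2}}\Big)\ee
 +\frac{t+x}{x^2}\,\ee^\frac12q^\frac12\lesssim
 \begin{cases}
 t\,x^{-2}\,\ee\ ,&x\leqslant t/2\ ,\\
 (1+t)^{-\frac32}\,\ee^\frac12\,\bee^\frac12\ ,&x\geqslant t/2\ .
 \end{cases}
\end{equation*}
Similarly, $tx|n-q|\lesssim tx^{-1}\ee\lesssim\ee^\frac12\bee^\frac12$.

Set $X_1=X_0+1$. We multiply \eqref{K_iden} by a non-negative cutoff which
vanishes for $x\leqslant X_0$ and equals $1$ for $x\geqslant X_1$, and
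integrate over $0\leqslant t\leqslant t_1$. The derivative of the cutoff
contributes $O(I_{X_1})$. We discard the term $2t(2\UU+x\UU')$ by
\eqref{U_bounds}, and use \eqref{by_N} for the error in
$X\leqslant x\leqslant t/2$. Adding the two ends, and writing
$\bE_*=\sup_{0\leqslant t\leqslant t_1}\bE(\psi(t))$, we obtain:
\begin{multline}\label{K_est}
 \int_{|x|\geqslant X_1,\ t=t_1}t|x|q+(t_*)_-^2\ee\ dxd\omega
 +\int_0^{t_1}\!\!\int_{|x|\geqslant X_1}(t_*)_+\,q\ dxd\omega dt\\
 \lesssim \ \bE(\psi(0))+E_0^\frac12\bE_*^\frac12+I_X+X^{-2}N\ ,
\end{multline}
for every $X\geqslant X_1$, with a constant independent of $X$.

By \eqref{densities}, the first term of \eqref{K_est} and the first term
of \eqref{by_N} together control $\bE(\psi(t_1))$. Taking $X=X_1$ and
absorbing $\bE_*^\frac12$, we conclude that:
\begin{equation}\label{E_by_N}
 \sup_{t\geqslant0}\ \bE(\psi(t)) \ \lesssim \ \bE(\psi(0))+N\ .
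\end{equation}

\subsection*{Step 2: Recovering the radiation field}
We next show that for every sufficiently large $X$:
\begin{equation}\label{N_by_I}
 N \ \lesssim \ \bE(\psi(0))+I_X\ .
\end{equation}
For $\tau\geqslant0$, let $\psi^\tau\in\HH$ be the solution with future
radiation field $1_{s\geqslant\tau}R^+\psi$. By Lemma \ref{causal_lem},
$\psi^\tau=\psi$ where $t_*\geqslant\tau+C_0$. Let $\kappa(t_*)$ decrease
linearly from $1$ to $0$ on $[\tau+C_0,\tau+C_0+1]$ and be constant on
either side. Set $t_0=\tau+C_0+1+X_1$. For $t\geqslant t_0$ the function
$\kappa$ is supported in $|x|\geqslant X_1$, and at each end
\eqref{noether} gives:
\begin{equation*}
 \partial_t(\kappa e)-2\partial_x(\kappa\psi_t\psi_x)
 =\kappa'(q-\alpha\psi_t^2)\geqslant-|\kappa'|\,q\ .
\end{equation*}
The integrated form of this inequality on $[t_0,t]$ holds for $\psi^\tau$
by density. We let $t\to\infty$ and use \eqref{limit}, with the
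inequalities reversed, for the term at time $t$. At time $t_0$ we have
$\kappa=1$ for $|x|\geqslant X_1+1$, and $\psi^\tau=\psi$ for
$|x|\leqslant X_1+1$. Also $\psi^\tau=\psi$ on the support of $\kappa'$.
Since $\nm{1_{s\geqslant\tau}R^+\psi}^2\approx E(\psi^\tau(t_0))$, we find:
\begin{multline*}
 \nm{1_{s\geqslant\tau}R^+\psi}^2 \ \lesssim \
 \nm{1_{\tau\leqslant s\leqslant\tau+C_0+1}R^+\psi}^2+E_{X_1+1}(\psi(t_0))\\
 +\iint_{|x|\geqslant X_1,\ 0\leqslant t_*-\tau-C_0\leqslant1}
 q\ dxd\omega dt\ ,
\end{multline*}
where $q$ is computed from $\psi$. Multiplying by $\tau$ and integrating
gives:
\begin{equation*}
 N \ \lesssim \ E_0+E_0^\frac12N^\frac12+I_{X_1+1}
 +\int_0^\infty\!\!\int_{|x|\geqslant X_1}(t_*)_+\,q\ dxd\omega dt\ .
\end{equation*}
By \eqref{K_est} and \eqref{E_by_N}, for $X\geqslant X_1+1$ the right side
is $\lesssim\bE(\psi(0))+E_0^\frac12N^\frac12+I_X+X^{-2}N$. Since $N$ is
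finite, \eqref{N_by_I} follows once $X$ is large. We now fix an $X$ for
which both \eqref{N_by_I} and \eqref{two_loc} hold.

\subsection*{Step 3: Localization in time}
To insert a factor of $t$ into \eqref{two_loc} we will cut off the
radiation field in $s$. This requires a version of $\DD$ which almost
commutes with cutoffs. Fix a smooth function $0\leqslant\chi\leqslant1$
which vanishes for $s\leqslant\frac14$ and equals $1$ for
$s\geqslant\frac12$, and set $\chi_j(s)=\chi(2^{-j}s)$.

\begin{lem}\label{comm_lem}
There is a function $\Theta(\sigma,m,K)\geqslant1$, with
$\Theta\approx\DD$ on $\mathcal{F}$ and $\Theta\lesssim\log(2+|\sigma|)$,
such that as operators on radiation fields:
\begin{equation}\label{comm}
 \nm{[\Theta,\chi_j]}+\nm{[\Theta^\frac12,\chi_j]} \ \lesssim \ 2^{-j}\ .
\end{equation}
\end{lem}

\begin{proof}
Let $0\leqslant\gamma\leqslant1$ be smooth, equal to $1$ on $[-1,1]$, and
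supported in $[-2,2]$. By Lemma \ref{freq_lem}(4), the values of
$m/\sigma$ on $\Gamma$ form a compact subset of
$\{v:av<r_+^2+a^2\}$. Let $0\leqslant\zeta\leqslant1$ be smooth, compactly
supported in the latter set, and equal to $1$ near the former. Define:
\begin{equation*}
 \Theta=1+\sum_{k\geqslant0}\Theta_k\ ,\qquad
 \Theta_k=\zeta\Big(\frac m\sigma\Big)\big(1-\gamma(2^{-k}\sigma)\big)
 \gamma(2^kd)\ ,\qquad d=\frac{K-K_0}{\sigma^2}\ .
\end{equation*}
The sum equals $\zeta\cdot(\log_2\min\{|\sigma|,|d|^{-1}\})_++O(1)$. Near
$\Gamma$ we have $\zeta=1$ and $\lambda\approx\jb{\sigma}$, so
$\Theta\approx\DD$. Away from $\Gamma$ we have $|d|\gtrsim1$, so
$\Theta\approx1\approx\DD$.

We claim that $\sigma\mapsto\Theta(\sigma,m,\KK(\sigma))$ is Lipschitz in
operator norm, uniformly in $m$. On the support of $\Theta_k$ we have
$|\sigma|\geqslant2^k$ and $|m|\lesssim|\sigma|$, and Lemma
\ref{freq_lem}(2) gives $|\partial_\sigma d|\lesssim|\sigma|^{-1}$. Thus
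$|\partial_\sigma\Theta_k|\lesssim2^k/|\sigma|$ for fixed $K$. For the
dependence through $\KK(\sigma)$, we use
$\nm{\partial_\sigma\KK(\sigma)}\lesssim|m|+|\sigma|\lesssim|\sigma|$ and
the bound $\nm{\gamma(B)-\gamma(B')}\lesssim\nm{B-B'}$ for self-adjoint
$B,B'$. This bound follows from Fourier inversion and
$\nm{e^{i\xi B}-e^{i\xi B'}}\leqslant|\xi|\nm{B-B'}$. The contribution to
the local Lipschitz constant is again $O(2^k/|\sigma|)$. Summing over
$2^k\leqslant|\sigma|$ proves the claim. The claim also holds for
$\Theta^\frac12$, because for $B,B'\geqslant1$:
\begin{equation*}
 B^\frac12-B'^\frac12=\frac1\pi\int_0^\infty
 v^\frac12(v+B)^{-1}(B-B')(v+B')^{-1}\,dv\ .
\end{equation*}

Multiplication by $e^{i\xi s}$ translates $\sigma$, so its commutators
with $\Theta$ and $\Theta^\frac12$ have norm $O(|\xi|)$. If
$\chi'(s)=\int e^{i\xi s}f(\xi)\,d\xi$, then $f$ is a Schwartz function
and $\chi_j(s)=\int(i\xi)^{-1}(e^{i2^{-j}\xi s}-1)f(\xi)\,d\xi$. This
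gives \eqref{comm}, in the sense of forms, on functions whose Fourier
transforms are smooth and compactly supported in $\sigma$. Such functions
are a core for $\Theta$ and $\Theta^\frac12$, which finishes the proof.
\end{proof}

Write $R=R^+\psi$. Since $\partial_t\psi$ is a test solution, we have
$\Theta R\in L^2$. By \eqref{comm}:
\begin{equation*}
 \nm{\Theta^\frac12\chi_jR}^2
 =\jb{\Theta R,\chi_j^2R}+O\big(2^{-j}\nm{R}\,\nm{\chi_jR}\big)\ .
\end{equation*}
Now $\sum_{j\geqslant0}2^j\chi_j^2\lesssim s_+$ and
$\nm{\chi_jR}\lesssim2^{-j}N^\frac12$. By the Cauchy--Schwarz inequality:
\begin{equation}\label{key_sum}
 \nm{\Theta^\frac12R}^2+\sum_{j\geqslant0}2^j\nm{\Theta^\frac12\chi_jR}^2
 \ \lesssim \ \nm{\DD\psi}\,N^\frac12\ .
\end{equation}
Both halves of \eqref{two_conf} come from this bound. Fix $j_0\geqslant0$
with $2^{j_0-1}\geqslant X+C_0$.

For the upper bound, let $j\geqslant j_0$. By Lemma \ref{causal_lem}, the
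solution with radiation field $\chi_jR$ agrees with $\psi$ on
$\{t\geqslant2^j,\ |x|\leqslant X\}$. Applying \eqref{two_loc} to it gives:
\begin{equation*}
 \int_{2^j}^{2^{j+1}}E_X(\psi(t))\,dt \ \lesssim \ \nm{\Theta^\frac12\chi_jR}^2\ .
\end{equation*}
For $t\leqslant2^{j_0}$ we apply \eqref{two_loc} to $\psi$ itself. Then
\eqref{key_sum} gives $I_X\lesssim\nm{\DD\psi}N^\frac12$. From
\eqref{N_by_I} we get $N\lesssim\bE(\psi(0))+\nm{\DD\psi}^2$, and
\eqref{E_by_N} yields:
\begin{equation}\label{upper}
 \sup_{t\geqslant0}\ \bE(\psi(t)) \ \lesssim \ \bE(\psi(0))+\nm{\DD\psi}^2\ .
\end{equation}
Multipliers act in the same way on $R^+$ and $R^-$, so the argument also
covers $t\leqslant0$.

For the lower bound, consider the solution $\Theta^\frac12\psi\in\HH$. If
$t\geqslant2^j$ with $j\geqslant j_0$, then \eqref{causal} and
\eqref{comm} give:
\begin{equation*}
 E_X(\Theta^\frac12\psi(t)) \ \lesssim \ \nm{\chi_j\Theta^\frac12R}^2
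 \ \lesssim \ \nm{\Theta^\frac12\chi_jR}^2+4^{-j}\nm{R}^2\ .
\end{equation*}
For $t\leqslant2^{j_0}$ we use \eqref{bdd}. By \eqref{key_sum} it follows
that $\int_0^\infty E_X(\Theta^\frac12\psi(t))\,dt\lesssim\nm{\DD\psi}N^\frac12$,
and there is a similar bound for negative times in terms of $R^-$. We now
apply \eqref{two_loc} to $\Theta^\frac12\psi$, and then \eqref{fatou}:
\begin{equation*}
 \nm{\DD\psi}^2 \ \lesssim \ \nm{\Theta^\frac12\psi}^2
 +\int_\RR E_X(\Theta^\frac12\psi(t))\,dt
 \ \lesssim \ \nm{\DD\psi}\,\sup_{t\in\RR}\bE(\psi(t))^\frac12\ .
\end{equation*}
This is the lower bound in \eqref{two_conf}, and the proof of Theorem
\ref{two_thm} is complete.

\section{Proof of the Main Estimate}

To deduce Theorem \ref{main_thm} we must compare $\DD$ with $\Ds$. For
$a=0$ it is immediate that $\DD\lesssim\log(2-\Ds)$, but for $a\neq0$ the
two operators do not commute. We need three lemmas: an interpolation
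estimate, an upper bound for $\DD$, and a family of waves for which this
bound is attained.

\begin{lem}[Logarithmic interpolation]\label{interp_lem}
Let $S$ be a bounded map between Hilbert spaces, and let $B_1\geqslant0$
and $B_2\geqslant1$ be self-adjoint. Suppose that
$\nm{B_1Sf}\lesssim\nm{B_2f}$ on a core for $B_2$. Then:
\begin{equation}\label{interp}
 \nm{\log(2+B_1)Sf} \ \lesssim \ \nm{\log(1+B_2)f}\ .
\end{equation}
\end{lem}

\begin{lem}[Angular regularity controls the delay]\label{ang_lem}
For test solutions one has:
\begin{equation}\label{ang}
 \nm{\DD\psi}^2 \ \lesssim \ E\big(\log(2-\Ds)\psi(0)\big)\ .
\end{equation}
\end{lem}

\begin{lem}[Waves on a photon orbit]\label{beam_lem}
For every large integer $\ell$ there is a nonzero test solution, with data
of degree $\ell$ supported in a fixed compact set, such that:
\begin{equation}\label{beam}
 \nm{\DD\psi} \ \gtrsim \ \log\ell\cdot\nm{\psi}\ .
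\end{equation}
\end{lem}

In the proofs we work with data $f=(f_0,f_1)$ in $C_0^\infty$. The
operator $\Ds$ and functions of $\theta$ act on both components. With
$\alpha=a^2w\sin^2\theta$ as before, $\partial_t$ acts on data by:
\begin{equation*}
 \bA f=\Big(f_1\ ,\ (1-\alpha)^{-1}\big[(\partial_x^2+w\Ds
 -b^2\partial_\varphi^2-V)f_0-2(b-aw)\partial_\varphi f_1\big]\Big)\ .
\end{equation*}
The multipliers $\sigma$ and $\Lambda=K+2am\sigma$ are then given by:
\begin{equation}\label{on_data}
 \sigma f=i\bA f\ ,\qquad \Lambda f=-\Ds f-a^2\sin^2\theta\,\bA^2f\ .
\end{equation}

\begin{proof}[Proof of estimate \eqref{interp}]
The hypothesis extends to the domain of $B_2$. Splitting $f$ according to
whether $B_2\leqslant2^n$ or $B_2>2^n$, we get:
\begin{equation*}
 \nm{1_{B_1>4^n}Sf} \ \lesssim \ 2^{-n}\nm{f}+\nm{1_{B_2>2^n}f}\ .
\end{equation*}
Square this, multiply by $n$, sum over $n\geqslant1$, and add
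$\nm{Sf}^2\lesssim\nm{f}^2$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{ang}]
Let $h$ be the indicator function of the set
$\{\Lambda\geqslant\max(1,2a^2\sigma^2)\}$, and let
$B_1=h\Lambda^\frac12$. By Lemma \ref{freq_lem}(4) we have
$\DD\lesssim\log(2+B_1)$ on $\mathcal{F}$. The operator $B_2=1-\Ds$ is
self-adjoint for the inner product defined by $E$, and test data form a
core. We apply Lemma \ref{interp_lem} to the identity map between the two
norms on $\HH$. It is then enough to prove that:
\begin{equation}\label{B1B2}
 \nm{B_1f} \ \lesssim \ \nm{B_2f}\ .
\end{equation}

Set $z=\sin^2\theta$ and $\bB=\bA z-z\bA$. Then:
\begin{equation*}
 \bB f=\Big(0,\frac{w}{1-\alpha}[\Ds,z]f_0\Big)\ ,\qquad
 \bB\bA f=\Big(0,\frac{w}{1-\alpha}[\Ds,z]f_1\Big)\ .
\end{equation*}
By \eqref{hardy}, and with Sobolev norms taken on the sphere:
\begin{equation*}
 \nm{B_2f}^2\approx\int\nm{f_1+b\partial_\varphi f_0}_{H^2}^2
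 +\nm{\partial_xf_0}_{H^2}^2+w\nm{f_0}_{H^3}^2\,dx\ .
\end{equation*}
It follows that $\nm{\bB f}+\nm{\bB\bA f}\lesssim\nm{B_2f}$, and that
$\nm{B_2(z^nf)}\lesssim\jb{n}^3\nm{B_2f}$. From \eqref{on_data} we have:
\begin{equation*}
 \Lambda f=-\Ds f+a^2\sigma^2(zf)-ia^2\sigma\,\bB f+a^2\bB\bA f\ .
\end{equation*}
Apply the multiplier $h\Lambda^{-\frac12}$ to this identity. Since
$\Lambda\geqslant1$ and $a^2\sigma^2/\Lambda\leqslant\frac12$ where
$h\neq0$, we get:
\begin{equation*}
 \nm{B_1f} \ \leqslant \ \tfrac12\nm{B_1(zf)}+C\nm{B_2f}\ .
\end{equation*}
We iterate this inequality. The remainder $2^{-n}\nm{B_1(z^nf)}$ tends to
zero, because $\nm{\Lambda(z^nf)}$ grows at most polynomially in $n$ by
\eqref{on_data}. Thus $\nm{B_1f}\lesssim\sum_n2^{-n}\jb{n}^3\nm{B_2f}$,
which is \eqref{B1B2}.
\end{proof}

\begin{proof}[Proof of estimate \eqref{beam}]
We first locate an equatorial photon orbit. We have $K_0(0,1)=0$, while
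$c^{-2}K_0(c,1)\to K_0(1,0)\geqslant r_+^2+a^2$ as $c\to\infty$. So there
is a $c>0$ with $K_0(c,1)=(1-ac)^2$. Set $\sigma_0=c\ell$ and
$K_*=(\ell-a\sigma_0)^2$. The triple $(\sigma_0,\ell,K_*)$ lies in
$\Gamma$, and the corresponding $F$ takes its minimum value $K_*$ at a
point $x_0$ which does not depend on $\ell$.

With a fixed nonzero $\gamma\in C_0^\infty(\RR)$, define:
\begin{equation*}
 f_0=\gamma\big(\ell^\frac12(x-x_0)\big)\sin^\ell\theta\,e^{i\ell\varphi}\ ,
 \qquad f=(f_0,-i\sigma_0f_0)\ .
\end{equation*}
Then $\nm{f}\approx\ell\nm{f_0}_{L^2}$, and
$(\bA+i\sigma_0)f=(0,v)$, where:
\begin{equation*}
 (1-\alpha)v=\partial_x^2f_0
 +\big[w(F-K_*)-w\ell+wa^2\sigma_0^2\cos^2\theta-V\big]f_0\ .
\end{equation*}
On the support of $f_0$ we have $F-K_*=O(\ell^2(x-x_0)^2)=O(\ell)$. Also
$\nm{\cos^2\theta f_0}_{H^k}\lesssim\ell^{k-1}\nm{f_0}_{L^2}$ for $k=0,1$.
Hence $\nm{v}_{H^k}\lesssim\ell^k\nm{f}$ for $k=0,1$, and
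$\nm{\cos^2\theta f}\lesssim\ell^{-1}\nm{f}$. Using \eqref{on_data} and
$\bA^2f=-\sigma_0^2f+(\bA-i\sigma_0)(0,v)$, we obtain:
\begin{equation*}
 \nm{(\sigma-\sigma_0)f}\lesssim\nm{f}\ ,\qquad
 \nm{(\Lambda-\ell^2-a^2\sigma_0^2)f}\lesssim\ell\nm{f}\ .
\end{equation*}
By Chebyshev's inequality, at least half of $\nm{f}^2$ comes from
frequencies with $m=\ell$, $\sigma=\sigma_0+O(1)$ and $K=K_*+O(\ell)$. For
these, Lemma \ref{freq_lem}(2) gives $K_0=K_*+O(\ell)$. Thus
$\lambda\approx\ell$ and $|K-K_0|\lesssim\ell$, so that
$\DD\gtrsim\log\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
For $G=0$, estimate \eqref{main_est} follows from \eqref{upper} and
\eqref{ang}. In general, Duhamel's formula gives:
\begin{equation*}
 \psi(t)=\psi_{free}(t)+\int_0^t\psi_s(t-s)\,ds\ ,
\end{equation*}
where $\psi_{free}$ is the test solution with the same data as $\psi$, and
$\psi_s$ is the test solution with data $(0,-(1-\alpha)^{-1}H(s))$. Since
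$|t\pm x|\leqslant s+|t-s\pm x|$, the integral contributes to
$\bE(\psi(t))^\frac12$ at most a constant times:
\begin{equation*}
 \int_0^t\bE(\psi_s(t-s))^\frac12+s\,E(\psi_s(t-s))^\frac12\ ds\ .
\end{equation*}
By \eqref{bdd} and the case $G=0$, this integrand is bounded by a constant
times:
\begin{equation*}
 \lp{(1+s+|x|)H(s)}{L^2}+\lp{\log(2-\Ds)\big((1-\alpha)^{-1}H(s)\big)}{L^2}\ .
\end{equation*}
At time $s$ we have $s+|x|\approx|\bu|+|u|$. Multiplication by
$(1-\alpha)^{-1}$ is bounded on $L^2$ and on $L^2_xH^2_\omega$, so Lemma
\ref{interp_lem} removes this factor from the second term. This proves
\eqref{main_est}.

Finally, \eqref{sharp_est} is trivial for bounded $\ell$. For large $\ell$
take the solution from Lemma \ref{beam_lem}. Its data lie in a fixed
compact set, so $\bE(\psi(0))\approx\nm{\psi}^2$. By \eqref{two_conf} and
\eqref{beam}:
\begin{equation*}
 \sup_{t\in\RR}\ \bE(\psi(t)) \ \gtrsim \ \log^2\ell\cdot\bE(\psi(0))\ .
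\end{equation*}
After applying the reflection $(t,\varphi)\mapsto(-t,-\varphi)$ if
necessary, which preserves the degree of the data, we may restrict the
supremum to $t\geqslant0$. This is \eqref{sharp_est}.
\end{proof}

\end{document}
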